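\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{pssone}{Theorem PSS1}
\newtheorem*{psstwo}{Theorem PSS2}
\newtheorem*{km}{Theorem KM}

\begin{document}

\title{On matrix Fredholm series and their values.}
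\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Mahler functions $F(x)=\sum_{k\ge0}A_kx^{-2^k}$ whose
coefficients form a periodic sequence in $\GL_m(\Z)$, $m\ge 2$. Under a
Zariski density condition on the coefficients we prove that, for every
integer $b\ge 2$, the diagonal trajectory of the matrix $F(b)$ is
equidistributed in $\SL_{2m}(\R)/\SL_{2m}(\Z)$. For each $m\ge2$ this gives
explicit $m\times m$ matrices of automatic numbers with the same
approximation statistics as almost every matrix. In particular they are
neither badly approximable nor Dirichlet improvable. The proof finds a
random walk inside the single trajectory of $F(b)$.
\end{abstract}

\section{Introduction}

Badziahin and Zorin proved in~\cite{BZ1} that the Thue--Morse constant has
unbounded partial quotients, and in~\cite{BZ2} they obtained the same
conclusion for many values of the products $\prod_k(1-x^{-d^k})$. The values
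of the Fredholm series $\sum_k x^{-2^k}$ behave in the opposite way: their
partial quotients are bounded~\cite{Sh}. This contrast led to the problem,
posed in~\cite{BZ1}, of deciding which values of Mahler functions are badly
approximable.

A stronger question lies behind this problem. Can values of Mahler
functions, which may have extremely simple digit expansions, be approximated
by rationals with the same statistics as random numbers? By Dani's
correspondence~\cite{Da} this means that a certain trajectory in the space
of lattices is equidistributed. We call such numbers, or matrices of
numbers, \emph{generic}, see Definition~\ref{def_gen}. The method
of~\cite{BZ1,BZ2} controls a sparse sequence of approximations, so it does
not reach this question.

Here we answer it positively for square matrices of every size $m\ge2$. We
work with the \emph{matrix Fredholm series}
\begin{equation}\label{def_F}
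F(x):=\sum_{k=0}^\infty A_kx^{-2^k},\qquad A_k\in\GL_m(\Z),\quad A_{k+r}=A_k,
\end{equation}
where $r\ge 1$ is fixed. They satisfy the Mahler equation
$$
F(x)=F(x^{2^r})+\sum_{k=0}^{r-1}A_kx^{-2^k}.
$$
Our main result, Theorem~\ref{th_main}, says that $F(b)$ is generic for
every integer $b\ge2$, provided that the Zariski closure of the group
generated by the pairs $(A_iA_j^{-1},A_i^{-1}A_j)$ contains
$\SL_m\times\SL_m$. For instance, it applies to
\begin{equation}\label{example}
\begin{pmatrix}
\xi_0+\xi_1+\xi_2+\xi_3&\xi_1+\xi_3\\
\xi_2+\xi_3&\xi_0+\xi_1+\xi_2
\end{pmatrix},
\qquad \xi_i:=\sum_{k\equiv i\ (\mathrm{mod}\ 4)}b^{-2^k}.
\end{equation}
All four entries are automatic numbers with digits $0$ and $1$.

Genericity is known for almost all points of many thin sets. See Simmons and
Weiss~\cite{SW} and Prohaska, Sert and Shi~\cite{PSS} for fractals, and Shah
and Yang~\cite{SY} for affine subspaces. These theorems do not decide it for
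any given point. For $m=1$, explicit normal continued fractions can be built
by concatenating prescribed blocks~\cite{AKS}. We know of no earlier generic
matrix of size $m\ge 2$ whose entries are automatic numbers or Mahler
numbers.

The proof has two sources. The first is the folding lemma for continued
fractions, which goes back to Mend\`es France~\cite{MF} and
Shallit~\cite{Sh}, see also~\cite{PS}. We give a matrix version of it in
Section~\ref{sec_prep}. The second half of each dyadic piece of the
trajectory turns out to be close to the first half, reversed in time and
multiplied by a matrix $w_k$. For $m=1$ these matrices generate a finite
group, and in Section~\ref{sec_bad} we check that a finite group always
gives badly approximable values. For $m\ge2$ the group can be large. The
position of the time among the successive folds then drives a random walk on
the space of lattices.

The second source is the theory of such walks, due to Eskin and
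Margulis~\cite{EM} and to Benoist and Quint~\cite{BQ1,BQ2}, which we use in
the form given in~\cite{PSS}. The idea of deriving genericity from this
theory comes from~\cite{SW}. There the random object is the matrix, whereas
here the matrix is fixed and the random object is the time.
Section~\ref{sec_walk} adapts the theory to our walk, and
Section~\ref{sec_main} contains the main theorem and the examples.

The method needs square matrices with $m\ge2$. In particular it does not
determine the distribution of the partial quotients of the Thue--Morse
constant.

\section{Some definitions and preparatory results on folded trajectories}
\label{sec_prep}

We write $\|\cdot\|$ for the supremum norm of a vector and for the Frobenius
norm of a matrix. Let $G=\SL_{2m}(\R)$, $\Gamma=\SL_{2m}(\Z)$ and
$X=G/\Gamma$. We identify $g\Gamma$ with the lattice $g\Z^{2m}$, and denote
by $m_X$ the $G$-invariant probability measure on $X$. Using $m\times m$
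blocks, put
$$
a(t)=\begin{pmatrix}e^tI&0\\0&e^{-t}I\end{pmatrix},\quad
u(Y)=\begin{pmatrix}I&Y\\0&I\end{pmatrix},\quad
v(Y)=\begin{pmatrix}I&0\\Y&I\end{pmatrix},\quad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
$$

\begin{definition}\label{def_gen}
A matrix $\Xi\in\Mat_m(\R)$ is \emph{badly approximable} if
$\|q\|\cdot\|\Xi q+p\|$ is bounded below by a positive constant for
$p,q\in\Z^m$, $q\ne0$. It is \emph{generic} if for every
$\varphi\in C_c(X)$
$$
\lim_{T\to\infty}\frac1T\int_0^T\varphi\bigl(a(t)u(\Xi)\Gamma\bigr)\,dt
=\int_X\varphi\,dm_X.
$$
\end{definition}

{\noindent\bf Remark.} The lattice $a(t)u(\Xi)\Gamma$ consists of the vectors
$(e^t(\Xi q+p),e^{-t}q)$. It is well known that almost every matrix is
generic.

\medskip
Fix a series~\eqref{def_F} and an integer $b\ge2$, and set
$$
\Xi=F(b),\qquad \Xi_k=\sum_{j=0}^kA_jb^{-2^j},\qquad T_k=2^k\log b,
$$
$$
x(t)=a(t)u(\Xi)\Gamma,\qquad x_k(t)=a(t)u(\Xi_k)\Gamma .
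$$
The letters $C>1$ and $c>0$ stand for constants which depend on $F$ and $b$
and may change from line to line. As $\|\Xi-\Xi_k\|\le Ce^{-2T_k}$, we have
\begin{equation}\label{eq_tail}
x(t)=u(Y)x_k(t)\quad\text{for some $Y$ with }\|Y\|\le Ce^{-2(T_k-t)}.
\end{equation}
Finally, let
$$
w_k=\begin{pmatrix}0&A_k\\-A_k^{-1}&0\end{pmatrix},\qquad
\Delta=\langle w_1,\dots,w_r\rangle\subset G,
$$
and let $\ell(\delta)$ be the word length of $\delta\in\Delta$ in the
generators $w_k^{\pm1}$. Note that $w_k^2=-I$, and that each element of
$\Delta$ is block diagonal or block antidiagonal.

\begin{lemma}\label{lem_fold}
Let $k\ge0$, $0\le s\le T_k$ and $\theta=e^{-2(T_k-s)}$. Then
$$
x_{k+1}(s)=u(\theta A_{k+1})\,x_k(s),\qquad
x_{k+1}(T_{k+1}-s)=w_{k+1}\,u(-\theta A_{k+1})\,x_k(s).
$$
\end{lemma}

\begin{proof}
Write $Q=b^{2^k}$, $A=A_{k+1}$ and $B=Q^{-2}A$, so that
$u(\Xi_{k+1})=u(B)u(\Xi_k)$. The first identity follows from
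$a(s)u(B)=u(e^{2s}B)a(s)$. For the second one, consider
$$
u(-\Xi_k)v(-B^{-1})u(\Xi_k)=
\begin{pmatrix}I+\Xi_kB^{-1}&\Xi_kB^{-1}\Xi_k\\-B^{-1}&I-B^{-1}\Xi_k\end{pmatrix}.
$$
This matrix lies in $\Gamma$, because $Q\Xi_k$ and $A^{-1}$ are integral and
$B^{-1}=Q^2A^{-1}$. Hence
$u(\Xi_{k+1})\Gamma=u(B)v(-B^{-1})u(\Xi_k)\Gamma$. It remains to compute
$$
a(T_{k+1}-s)u(B)v(-B^{-1})=
\begin{pmatrix}0&e^{-s}A\\-e^sA^{-1}&Q^{-2}e^sI\end{pmatrix}
=w_{k+1}u(-\theta A)a(s).\qedhere
$$
\end{proof}

We now choose the time at random. Let $t_0$ be uniform in $[0,T_0]$ and let
$\eps_1,\eps_2,\ldots$ be uniform in $\{0,1\}$, all of them independent. Put
$$
t_{k+1}=\begin{cases}t_k&\text{if }\eps_{k+1}=0,\\
T_{k+1}-t_k&\text{if }\eps_{k+1}=1,\end{cases}
\qquad h_k=T_k-t_k .
$$
Then $t_k$ is uniform in $[0,T_k]$ and the sequence $(t_k)$ is
non-decreasing. Also
\begin{equation}\label{eq_h}
h_{k+1}=T_k+h_k\ \text{ if }\eps_{k+1}=0,\qquad
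h_{k+1}=t_k\ \text{ if }\eps_{k+1}=1 .
\end{equation}
In particular $h_l\ge t_j$ whenever $l>j$. Define
$$
Y_k=x_k(t_k),\qquad W_{j,k}=w_k^{\eps_k}\cdots w_{j+1}^{\eps_{j+1}},\qquad
Y_k^*=W_{0,k}^{-1}Y_k .
$$
In this notation Lemma~\ref{lem_fold} reads
\begin{equation}\label{eq_rec}
Y^*_{k+1}=\bigl(I+(-1)^{\eps_{k+1}}N_k\bigr)Y_k^*,\qquad
N_k:=e^{-2h_k}\,W_{0,k}^{-1}\begin{pmatrix}0&A_{k+1}\\0&0\end{pmatrix}W_{0,k}.
\end{equation}
The matrix $N_k$ depends only on $t_0,\eps_1,\dots,\eps_k$. Its diagonal
blocks vanish, $N_k^2=0$, and
\begin{equation}\label{eq_N}
C^{-k-1}e^{-2h_k}\le\|N_k\|\le C^{k+1}e^{-2h_k}.
\end{equation}
Let $\Omega_i$ be the event that $h_l\ge\sqrt{T_l}$ for all $l\ge i$. Its
complement has probability at most $\sum_{l\ge i}T_l^{-1/2}$, so
$\PP(\Omega_i)\to1$.

\begin{lemma}\label{lem_comp}
\begin{enumerate}
\item The limit $Y^*=\lim Y_k^*$ exists in $X$ almost surely.
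\item Let $k\to\infty$ and let $j\le k$ vary so that $j/k$ stays bounded away
from zero. Then $Y_k=E_{j,k}W_{j,k}Y_j$ for random elements $E_{j,k}\in G$
which tend to $I$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq_rec}, $Y_k^*=R_{j,k}Y_j^*$, where $R_{j,k}$ is a product of the
matrices $I\pm N_l$ with $j\le l<k$. For large $j$, on $\Omega_j$ we have
$$
\sum_{l\ge j}\|N_l\|\le\sum_{l\ge j}C^{l+1}e^{-2\sqrt{T_l}}
\le\tfrac12e^{-\sqrt{T_j}} .
$$
So on this event $R_{j,k}$ converges as $k\to\infty$, which gives the first
claim. Moreover $\|R_{j,k}-I\|\le e^{-\sqrt{T_j}}$. For the second claim take
$E_{j,k}=W_{0,k}R_{j,k}W_{0,k}^{-1}$. On $\Omega_j$ we get
$\|E_{j,k}-I\|\le C^ke^{-\sqrt{T_j}}$, and this tends to zero.
\end{proof}

Thus $Y_k$ is close to the position of a random walk on $X$ with steps in
$\Delta$. This walk has proper closed invariant subsets, which we must keep
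away from.

\begin{definition}
For a lattice $x\in X$ let $\End(x)=\{y\in\Mat_{2m}(\R): yx\subset x\}$. For
a positive integer $D$ let
$$
Z_D=\{x\in X:\ \sqrt D\,J\in\End(x)\}.
$$
\end{definition}

We have $\End(g\Gamma)=g\Mat_{2m}(\Z)g^{-1}$. So $Z_D$ is closed and invariant
under the block diagonal elements of $G$. It is also $\Delta$-invariant, as
$\delta J\delta^{-1}=\pm J$ for $\delta\in\Delta$.

\begin{lemma}\label{lem_avoid}
For each $D$ we have $\PP(Y^*\in Z_D)=0$.
\end{lemma}

\begin{proof}
Otherwise the event $\mathcal B=\Omega_i\cap\{Y^*\in Z_D\cap K\}$ has positive
probability for some $i$ and some compact $K\subset X$. The norms of non-zero
elements of $\End(x)$, $x\in K$, are bounded away from zero. If
$x\in Z_D\cap K$ and $gx\in Z_D$ then $\sqrt D(g^{-1}Jg-J)\in\End(x)$.
Therefore every such $g$ which is close enough to $I$ is block diagonal.

We claim that for large $j$ no two outcomes $\omega,\omega'\in\mathcal B$ can
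have the same $t_0,\eps_1,\dots,\eps_j$, satisfy $t_j\ge\frac34T_j$, and have
$\eps_{j+1}(\omega)=0$, $\eps_{j+1}(\omega')=1$. Indeed, for both outcomes and
all $l>j$ we would have
$$
2h_l\ge\tfrac32t_j+\tfrac12\sqrt{T_l}\ge T_j+\tfrac12\sqrt{T_l},
$$
so $\sum_{l>j}\|N_l\|\le Ce^{-T_j}$ by~\eqref{eq_N}. Since
$(I+N_j)(I-N_j)^{-1}=I+2N_j$, formula~\eqref{eq_rec} then gives
$$
Y^*(\omega)=g\,Y^*(\omega')\quad\text{with}\quad g=I+2N_j+O(e^{-T_j}).
$$
On the other hand $\sqrt{T_j}\le h_j\le T_j/4$, so
$$
C^{-j-1}e^{-T_j/2}\le\|N_j\|\le C^{j+1}e^{-2\sqrt{T_j}} .
$$
For large $j$ the matrix $g$ is thus arbitrarily close to $I$ but is not block
diagonal. This contradiction proves the claim.

Hence, for large $j$, we have
$\PP(\mathcal B\mid t_0,\eps_1,\dots,\eps_j)\le1/2$ whenever
$t_j\ge\frac34T_j$. The last inequality holds if $(\eps_{j-1},\eps_j)=(0,1)$,
so almost surely it holds infinitely often. But by L\'evy's zero-one law the
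conditional probability tends to $1$ almost surely on $\mathcal B$. This is
impossible.
\end{proof}

\section{Badly approximable matrices}\label{sec_bad}

Lemma~\ref{lem_fold} already shows that $F(b)$ can fail to be badly
approximable only by a power of a logarithm, and that it cannot fail at all
when $\Delta$ is finite.

\begin{theorem}\label{th_bad}
Let $F$ be given by~\eqref{def_F} and let $b\ge2$ be an integer.
\begin{enumerate}
\item There are $c,\kappa>0$ such that for all $p,q\in\Z^m$, $q\ne0$,
$$
\|q\|\cdot\|F(b)q+p\|\ge c\,(\log 2\|q\|)^{-\kappa}.
$$
\item If $\Delta$ is finite then $F(b)$ is badly approximable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t\ge0$ and let $k$ be minimal with $t\le T_k$. By Lemma~\ref{lem_fold}
and~\eqref{eq_tail}, $x(t)$ is obtained from a point of the compact set
$x_0([0,T_0])$ by applying $k+1$ elements of a fixed compact subset of $G$.
Since $2^k\le C(1+t)$, there are $c_0\in(0,1)$ and $\kappa_0>0$ such that all
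non-zero vectors of $x(t)$ have norm at least $c_0(1+t)^{-\kappa_0}$. Given
$q\neq 0$, choose $t\ge0$ with $e^{-t}\|q\|=\frac12c_0(1+t)^{-\kappa_0}$. Then
$1+t\le C\log2\|q\|$ and $e^t\|\Xi q+p\|\ge c_0(1+t)^{-\kappa_0}$. The first
claim follows with $\kappa=2\kappa_0$.

For the second claim it is enough to show that $x(t)$ stays in a compact set,
since then we may take $\kappa_0=0$. Every $t\in[0,T_k]$ equals $t_k$ for some
choice of $t_0,\eps_1,\eps_2,\ldots$, and $\sum_le^{-2h_l}$ is bounded
uniformly over all choices. Indeed, by~\eqref{eq_h} we have $h_l\ge T_{l-1}$ if
$\eps_l=0$. If $l_1<l_2<\cdots$ are the indices with $\eps_l=1$, then
$h_{l_n}\ge t_{l_{n-1}}\ge T_{n-2}$ for $n\ge2$. When $\Delta$ is finite we
have $\|N_l\|\le Ce^{-2h_l}$. So by~\eqref{eq_rec} the points $Y_k^*$ lie in
one compact set. The same is then true of $Y_k$ and, by~\eqref{eq_tail}, of
$x(t)$.
\end{proof}

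{\noindent\bf Remark.} For $m=1$ the group $\Delta$ has order four, and the
second claim is the classical result of~\cite{Sh,PS}.

\section{Controlling the random walk}\label{sec_walk}

In this section we assume that $m\ge2$ and that the following condition
holds.
\begin{itemize}
\item[(Z)] The Zariski closure of the group generated by the pairs
$(A_iA_j^{-1},A_i^{-1}A_j)$, $1\le i,j\le r$, contains $\SL_m\times\SL_m$.
\end{itemize}
Let $H=\SL_m(\R)\times\SL_m(\R)$, embedded block diagonally in $G$. The group
$\Delta_0=\Delta\cap H$ is normal and of finite index in $\Delta$, because the
non-zero blocks of elements of $\Delta$ have determinant $\pm1$. Since
$w_iw_j^{-1}=\diag(A_iA_j^{-1},A_i^{-1}A_j)$, Condition~(Z) implies that
$\Delta_0$ is Zariski dense in $H$.

Let $\mu$ be the law of $W_{0,r}$. Its support is finite and contains
$I,w_1,\dots,w_r$. As the $w_k$ have finite order, the support generates
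$\Delta$ as a semigroup. If $r\mid j$ then $W_{j,j+rn}$ has law $\mu^{*n}$.
We write $Pf(x)=\sum_g\mu(g)f(gx)$. A probability measure $\nu$ is
\emph{$\mu$-stationary} if $\mu*\nu=\nu$.

Let $g_1,g_2,\ldots$ be independent with law $\mu$. Let $\tau$ be the least
$n\ge1$ with $g_n\cdots g_1\in H$, and let $\mu_0$ be the law of
$g_\tau\cdots g_1$. The time $\tau$ is a return time of a random walk on the
finite group $\Delta/\Delta_0$, so its tail decays exponentially. Hence
$\mu_0$ has finite exponential moments, that is,
$\max(\|g\|,\|g^{-1}\|)^s$ is $\mu_0$-integrable for some $s>0$. A word whose
product lies in $H$ splits into first return words. So the support of $\mu_0$
generates $\Delta_0$ as a semigroup. Also $\mu_0(I)>0$.

We quote three results. The first two hold for every probability measure
$\mu_0$ on $H$ with finite exponential moments whose support generates a
Zariski dense subgroup. They are taken from~\cite[Section~1, Theorems~1.1
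and~6.1]{PSS}. For such measures they go back to Furstenberg's theorem on
positive Lyapunov exponents, to Benoist and Quint~\cite{BQ1,BQ2} and to Eskin
and Lindenstrauss~\cite{EL}.

\begin{pssone}
\begin{enumerate}
\item Let $z$ be a non-zero vector in a finite-dimensional representation of
$H$ without non-zero fixed vectors. If $\gamma_1,\gamma_2,\ldots$ are
independent with law $\mu_0$, then almost surely
$\liminf\frac1n\log\|\gamma_n\cdots\gamma_1z\|>0$.
\item Let $\lambda$ be an ergodic $\mu_0$-stationary probability measure on
$X$ and let $S$ be its stabilizer in $G$. Then $S$ contains the support of
$\mu_0$, the measure $\lambda$ is carried by one $S$-orbit, and $H$ normalizes
the identity component $S^\circ$.
\end{enumerate}
\end{pssone}

\begin{psstwo}
For every compact $K\subset X$ there are $M\in\N$, $\alpha\in(0,1)$, $B>0$ and
a lower semicontinuous function $\beta:X\to[1,\infty]$, bounded on $K$, such
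that the sets $\{\beta\le R\}$, $1<R<\infty$, are compact and
$$
\int\beta(gx)\,d\mu_0^{*M}(g)\le\alpha\beta(x)+B\quad\text{for all }x\in X.
$$
\end{psstwo}

The third result is the standard consequence of mixing,
see~\cite[Proposition~2.2.1]{KM}.

\begin{km}
For all $x\in X$ and $\varphi\in C_c(X)$,
$$
\lim_{t\to\infty}\int_{[0,1]^{m\times m}}\varphi(a(t)u(Y)x)\,dY=\int_X\varphi\,dm_X .
$$
\end{km}

Conjugation by $w_1$ shows that $a(-t)v(Y)$ has the same property, with a
parallelepiped in place of the cube.

We let $G$ act on $\Mat_{2m}(\R)$ by $g\cdot z=gzg^{-1}$. The $H$-fixed vectors
form the plane $\R I+\R J$. Its orthogonal complement $\mathcal V$ consists of
the matrices whose two diagonal blocks have trace zero. Both subspaces are
invariant under $H$ and under $\Delta$.

\begin{lemma}\label{lem_mu}
\begin{enumerate}
\item Every $\mu$-stationary probability measure on $X$ is $\mu_0$-stationary.
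\item For every small enough $s>0$ there is $n_0\in\N$ such that
$$
\sum_g\mu^{*n_0}(g)\,\|g\cdot z\|^{-s}\le\tfrac14\|z\|^{-s}
\quad\text{for all }z\in\mathcal V\setminus\{0\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu$ is $\mu$-stationary and $\varphi\in C_c(X)$, then
$\int\varphi(g_1\cdots g_nx)\,d\nu(x)$ is a bounded martingale. Stop it at the
first $n\ge1$ with $g_1\cdots g_n\in H$. A word with product in $H$ has a
proper non-empty prefix with product in $H$ if and only if it has such a
suffix. So the stopped product has law $\mu_0$, and optional stopping gives
the first claim.

The successive return times $\tau_l$ to $H$ satisfy $\tau_l/l\to\EE\tau$ almost
surely, and $\mu$ has finite support. Therefore Theorem~PSS1 gives, for every
non-zero $z\in\mathcal V$,
\begin{equation}\label{eq_growth}
\liminf_{n\to\infty}\tfrac1n\log\|(g_n\cdots g_1)\cdot z\|>0
\quad\text{almost surely}.
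\end{equation}
We deduce that for some $n$ the mean $\EE\log\|(g_n\cdots g_1)\cdot z\|$ is
positive for all unit vectors $z\in\mathcal V$. Suppose that for each $n$ this
fails at some $z_n$. Average the laws of the lines through
$(g_i\cdots g_1)\cdot z_n$ over $0\le i<n$ and pass to a limit. We obtain a
stationary measure on the projective space of $\mathcal V$ for which the mean
of $\log(\|g\cdot z\|/\|z\|)$ is non-positive. Some ergodic component has the
same property, and then Birkhoff's theorem contradicts~\eqref{eq_growth}.

For this $n$ the mean is bounded away from zero, by compactness. A Taylor
expansion in $s$ shows that for each small $s>0$ there is $\rho<1$ with
$\EE\|(g_n\cdots g_1)\cdot z\|^{-s}\le\rho\|z\|^{-s}$ for all non-zero
$z\in\mathcal V$. Iterating this inequality gives the second claim.
\end{proof}

The next statement shows that the sets $Z_D$ are the only obstacle.

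\begin{proposition}\label{prop_rigid}
Let $\nu$ be a $\mu$-stationary probability measure on $X$ which is invariant
under all $a(t)$. If $\nu(Z_D)=0$ for every $D$, then $\nu=m_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_mu} we can write $\nu=\int\lambda\,d\pi(\lambda)$, where
$\pi$ is carried by the ergodic $\mu_0$-stationary measures. This
decomposition is unique and $a(t)$ commutes with $H$. So $\pi$ is invariant
under $\lambda\mapsto a(t)_*\lambda$.

Let $\mathfrak s_\lambda$ be the Lie algebra of the stabilizer of $\lambda$.
Replacing $\lambda$ by $a(t)_*\lambda$ replaces it by
$\Ad(a(t))\mathfrak s_\lambda$. As $t\to\infty$ this subspace converges in the
Grassmannian to an $\Ad(a(t))$-invariant one. By Poincar\'e recurrence,
$\mathfrak s_\lambda$ is itself invariant for $\pi$-almost all $\lambda$. It is
then the sum of its intersections with the three eigenspaces of $\Ad(a(1))$.
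These are the block diagonal subalgebra and the two off-diagonal blocks
$\mathfrak u^+$, $\mathfrak u^-$. The last two are irreducible $H$-modules, and
$H$ normalizes $\mathfrak s_\lambda$ by Theorem~PSS1. So almost every $\lambda$
falls under one of the following three cases, each of which is preserved by
$a(t)$. Let $\nu=\nu_1+\nu_2+\nu_3$ be the corresponding decomposition.

{\bf Case 1.} $\mathfrak u^+\subset\mathfrak s_\lambda$. The measure $\nu_1$ is
invariant under all $a(t)$ and all $u(Y)$. Integrating Theorem~KM against it,
we find that $\nu_1$ is a multiple of $m_X$.

{\bf Case 2.} $\mathfrak u^-\subset\mathfrak s_\lambda$ and
$\mathfrak u^+\not\subset\mathfrak s_\lambda$. The same argument with
$a(-t)v(Y)$ shows that $\nu_2$ is a multiple of $m_X$.

{\bf Case 3.} $\mathfrak s_\lambda$ consists of block diagonal matrices. Let
$S$ be the stabilizer of $\lambda$ and let $Sx$, $x=g\Gamma$, be the orbit
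which carries $\lambda$. The group $S'=\Delta_0S^\circ$ is open in $S$ and
block diagonal. The orbit $S'x$ has positive measure, so it has full measure
by ergodicity. Put $\Lambda=S'\cap g\Gamma g^{-1}$ and let $\mathcal C$ be the
space of all real matrices which commute with $\Lambda$.

Take $y\in\mathcal C$. The map $\gamma\Lambda\mapsto\gamma\cdot y$ on
$S'/\Lambda$, followed by the orthogonal projection to $\mathcal V$, sends
$\lambda$ to a $\Delta_0$-invariant probability measure on $\mathcal V$. By
Theorem~PSS1 the $\mu_0$-walk takes each non-zero vector of $\mathcal V$ to
infinity almost surely. So this measure is the point mass at $0$. The map is
continuous and $\lambda$ has full support in $S'/\Lambda$, hence
$y\in\R I+\R J$. Conversely, $J$ commutes with $\Lambda$. Thus
$\mathcal C=\R I+\R J$.

The space $g^{-1}\mathcal Cg$ is the commutant of a set of integer matrices, so
it is defined over $\Q$. So is its trace zero part $\R g^{-1}Jg$. Hence
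$\zeta g^{-1}Jg$ is an integer matrix for some $\zeta>0$. Its square is
$\zeta^2I$, so $D=\zeta^2$ is an integer and $x\in Z_D$. It follows that
$S'x\subset Z_D$ and $\lambda(Z_D)=1$.

By the hypothesis on $\nu$ we get $\nu_3=0$, and therefore $\nu=m_X$.
\end{proof}

It remains to keep the walk away from infinity and from $Z_D$.
Lemma~\ref{lem_comp} lets us start it at the point $Y_j=W_{0,j}Y^*_j$, with $j$
proportional to $k$. So we need estimates for starting points which have
already been moved by a long word. We use Margulis functions, in the manner
of~\cite{EM,BQ2,PSS}. In the rest of this section the constants may also
depend on $K$ and $D$. Put
$$
\varrho(x)=\min\bigl(1,\ \min\{\|y\|:0\ne y\in\End(x)\}\bigr).
$$

\begin{lemma}\label{lem_Phi}
For every compact $K\subset X$ there are a compact set $K_0\supset K$ and a
Borel function $\Phi:\Delta K_0\to[1,\infty)$ with the following properties.
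\begin{enumerate}
\item $\Phi(\delta x)\le C^{\ell(\delta)+1}$ for $x\in K_0$ and
$\delta\in\Delta$.
\item $P\Phi\le e^{-c}\Phi+C$.
\item The sets $\{\Phi\le R\}$ are relatively compact in $X$, and
$\varrho^{-s}\le C\Phi$ for all small $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\beta,M,\alpha,B$ from Theorem~PSS2 and fix $\alpha_1\in(\alpha,1)$. Let
$K_0=\{\beta\le R_0\}$, where $R_0$ is so large that $K\subset K_0$ and
$\alpha\beta+B\le\alpha_1\beta$ outside $K_0$.

If $\mu_0(g)>0$ then $\mu_0^{*M}(g)>0$, and Theorem~PSS2 gives
$\mu_0^{*M}(g)\beta(gx)\le(\alpha+B)\beta(x)$. Each element of a finite
symmetric generating set of $\Delta_0$ is a product of such elements $g$. As
$\Delta_0$ has finite index in $\Delta$, its word length is comparable with
$\ell$. Hence
\begin{equation}\label{eq_lip}
\beta(\delta x)\le C^{\ell(\delta)}\beta(x)\qquad(\delta\in\Delta_0,\ x\in X).
\end{equation}

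For $x\in\Delta K_0$ let $\sigma_x$ be the least $n\ge0$ with
$g_n\cdots g_1x\in K_0$. We show that
\begin{equation}\label{eq_sigma}
\PP(\sigma_{\delta x}>n)\le C^{\ell(\delta)+1}e^{-2cn}
\qquad(x\in K_0,\ \delta\in\Delta).
\end{equation}
Let $\tau'$ be the least $n\ge0$ with $g_n\cdots g_1\delta\in H$. Its tail
decays exponentially, uniformly in $\delta$. By~\eqref{eq_lip}, the value of
$\beta$ at time $\tau'$ is at most $R_0C^{\ell(\delta)+r\tau'}$. Cut the rest
of the walk into blocks, each made of $M$ returns to $H$. The blocks are
independent, their products have law $\mu_0^{*M}$, and their durations have
exponentially decaying tails. Outside $K_0$ each block multiplies the expected
value of $\beta$ by at most $\alpha_1$. Since $\beta\ge1$, the conditional
probability of avoiding $K_0$ up to the end of the $L$-th block is at most
$\alpha_1^LR_0C^{\ell(\delta)+r\tau'}$.

Take $L=\lfloor c_1n\rfloor$, with $c_1>0$ so small that the first $L$ blocks
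last longer than $n/2$ only with exponentially small probability. Then take
$c_2\in(0,1/2)$ with $\alpha_1^{c_1}C^{rc_2}<1$. The event $\tau'>c_2n$ also
has exponentially small probability. Adding the three probabilities we
get~\eqref{eq_sigma}.

Now put $\Phi(x)=\EE e^{c\sigma_x}$, with $c$ from~\eqref{eq_sigma}. The first
property follows at once. Outside $K_0$ the Markov property gives
$P\Phi=e^{-c}\Phi$, while on $K_0$ the function $P\Phi$ is bounded by the first
property. This gives the second one. Finally, each $x\in\Delta K_0$ can be
moved into $K_0$ by a product of at most $c^{-1}\log\Phi(x)$ elements of the
support of $\mu$. Each such element changes $\varrho$ by a bounded factor. The
third property follows.
\end{proof}

\begin{proposition}\label{prop_rec}
Let $K\subset X\setminus Z_D$ be compact and let $\eta>0$. There are $\theta>0$
and a compact set $K'\subset X\setminus Z_D$ such that
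$$
\PP(g_n\cdots g_1\delta x\in K')\ge1-\eta
$$
for all $n\ge1$, all $x\in K$ and all $\delta\in\Delta$ with
$\ell(\delta)\le\theta n$.
\end{proposition}

\begin{proof}
Take $K_0$ and $\Phi$ from Lemma~\ref{lem_Phi}. Fix $s\in(0,1]$ small enough
for Lemmata~\ref{lem_mu} and~\ref{lem_Phi}, and let $n_0$ be given by
Lemma~\ref{lem_mu}. Put
$$
\mathcal E(x)=\{y-\sqrt DJ:\ y\in\End(x),\ y^2=DI,\ \tr y=0\},
$$
$$
\psi(x)=\min\bigl(1,\ \inf\{\|z\|:z\in\mathcal E(x)\}\bigr).
$$
The function $\psi$ is continuous and vanishes exactly on $Z_D$. For
$\delta\in\Delta$ we have $\mathcal E(\delta x)=\pm\delta\cdot\mathcal E(x)$,
where the sign is given by $\delta\cdot J=\pm J$. In particular
\begin{equation}\label{eq_psi}
\psi(\delta x)\ge C^{-\ell(\delta)}\psi(x).
\end{equation}
Each $z\in\mathcal E(x)$ satisfies $\tr z=0$ and $2\sqrt D\tr(Jz)=-\tr(z^2)$.
So its component in $\R I+\R J$ is $O(\|z\|^2)$. Choose $\kappa\in(0,1/2]$ such
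that the component $z'$ of $z$ in $\mathcal V$ satisfies $\|z'\|\ge\|z\|/2$
whenever $\|z\|\le\kappa$.

We claim that on the $\Delta$-invariant set $\Delta K_0\setminus Z_D$,
\begin{equation}\label{eq_drift}
P^{n_0}\psi^{-s}\le\tfrac12\psi^{-s}+C\Phi .
\end{equation}
If $\psi(x)\ge\kappa\varrho(x)$, this follows from~\eqref{eq_psi} and
$\varrho^{-s}\le C\Phi$. Otherwise $\psi(x)=\|z\|<\kappa\varrho(x)$ for some
$z\in\mathcal E(x)$. Distinct elements of $\mathcal E(x)$ are at distance at
least $\varrho(x)$, so all the other elements have norm at least
$\varrho(x)/2$. Hence for $g$ in the support of $\mu^{*n_0}$,
$$
\psi(gx)^{-s}\le\|g\cdot z\|^{-s}+C\varrho(x)^{-s}
\le\|g\cdot z'\|^{-s}+C\Phi(x).
$$
By Lemma~\ref{lem_mu} the mean of $\|g\cdot z'\|^{-s}$ is at most
$\frac14\|z'\|^{-s}\le\frac12\psi(x)^{-s}$. This proves~\eqref{eq_drift}.

Let $\Psi=\psi^{-s}+C_1\Phi$. If $C_1$ is large then~\eqref{eq_drift} and
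Lemma~\ref{lem_Phi} give $P^{n_0}\Psi\le\rho\Psi+C$ with $\rho<1$. Also
$P\Psi\le C\Psi$. Therefore $P^n\Psi\le C(e^{-cn}\Psi+1)$ for all $n$. For
$x\in K$ we have $\Psi(\delta x)\le C^{\ell(\delta)+1}$, by~\eqref{eq_psi} and
Lemma~\ref{lem_Phi}. So for small $\theta$ there is a constant $C_2$ with
$P^n\Psi(\delta x)\le C_2$ whenever $\ell(\delta)\le\theta n$.

Let $K'$ be the closure of $\{\Psi\le C_2/\eta\}$. It is compact by
Lemma~\ref{lem_Phi}, and it misses $Z_D$ because $\psi$ is bounded away from
zero on it. Markov's inequality finishes the proof.
\end{proof}

\section{Mahler matrices}\label{sec_main}

We now combine the folding of Section~\ref{sec_prep} with the two propositions
of Section~\ref{sec_walk}.

\begin{theorem}\label{th_main}
Let $m\ge2$ and let $(A_k)_{k\ge0}$ be a periodic sequence in $\GL_m(\Z)$ which
satisfies Condition~{\rm(Z)}. Then for every integer $b\ge2$ the matrix
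$$
F(b)=\sum_{k=0}^\infty A_kb^{-2^k}
$$
is generic.
\end{theorem}

\begin{proof}
Throughout the proof $j$ and $k$ are multiples of $r$. Let $\nu_k$ be the law
of $Y_k$, that is, the uniform measure on the orbit segment $x_k([0,T_k])$. The
matrix $W_{j,k}$ has law $\mu^{*(k-j)/r}$ and is independent of
$t_0,\eps_1,\dots,\eps_j$. We first prove that $\nu_k\to m_X$.

Fix $D$ and $\eta>0$. By Lemma~\ref{lem_avoid} there is a compact set
$K\subset X\setminus Z_D$ whose interior contains $Y^*$ with probability
greater than $1-\eta$. By Lemma~\ref{lem_comp}, $\PP(Y_j^*\in K)\ge1-\eta$ for
large $j$. Take $\theta$ and $K'$ from Proposition~\ref{prop_rec}. Given a
large $k$, let $j$ be the largest multiple of $r$ with $j\le\theta(k-j)/r$.
Then $j/k$ is bounded away from zero. As $Y_j=W_{0,j}Y_j^*$ and
$\ell(W_{0,j})\le j$, Proposition~\ref{prop_rec} gives
$$
\PP(W_{j,k}Y_j\in K')\ge1-2\eta .
$$
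Let $K''\subset X\setminus Z_D$ be a compact neighbourhood of $K'$. By
Lemma~\ref{lem_comp}, $\liminf\nu_k(K'')\ge1-2\eta$. Since $\eta$ and $D$ are
arbitrary, the sequence $(\nu_k)$ is tight, and each of its limit points $\nu$
satisfies $\nu(Z_D)=0$ for all $D$.

Such a limit point is invariant under $a(t)$, because $T_k\to\infty$. To see
that it is stationary, take $j=r\lfloor k/(2r)\rfloor$ and $n=(k-j)/r$. By
Lemma~\ref{lem_comp}, $\nu_k-\mu^{*n}*\nu_j$ tends to zero on every
$\varphi\in C_c(X)$. We now use the usual argument for lazy walks. The measure
$\mu$ is a non-trivial convex combination of the point mass at $I$ and a
probability measure $\mu'$. So $\mu^{*n}$ is a binomial mixture of the powers
of $\mu'$. The total variation distance between the binomial laws with $n$ and
$n+1$ trials tends to zero, and hence so does the distance between $\mu^{*n}$
and $\mu^{*(n+1)}$. It follows that $\mu*\nu=\nu$.
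Proposition~\ref{prop_rigid} gives $\nu=m_X$, and so $\nu_k\to m_X$.

It remains to pass to arbitrary times $T$. Fix $\varphi\in C_c(X)$ and a
multiple $L$ of $r$. For large $T$ let $k$ be the least multiple of $r$ with
$T\le T_k$, and put $j=k-L$. Split $[0,T_k]$ into $2^L$ intervals of length
$T_j$. These intervals correspond to the values of
$(\eps_{j+1},\dots,\eps_k)$. Given such a value, $t_k$ is uniform in the
corresponding interval, $Y_j$ has law $\nu_j$, and $W_{j,k}$ is a fixed matrix
$W$ with $\ell(W)\le L$. By~\eqref{eq_tail} and Lemma~\ref{lem_comp}, the mean
of $\varphi(x(t))$ over the interval is
$$
\int\varphi(Wy)\,d\nu_j(y)+o(1)=\int\varphi\,dm_X+o(1)\qquad(T\to\infty).
$$
The error is uniform, as there are finitely many possible $W$. The segment
$[0,T]$ is a union of such intervals and of a remainder of length at most
$T_j\le2^{r-L}T$. Hence
$$
\limsup_{T\to\infty}\left|\frac1T\int_0^T\varphi(x(t))\,dt-\int\varphi\,dm_X\right|
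\le2^{r+1-L}\sup|\varphi| .
$$
Letting $L\to\infty$ completes the proof.
\end{proof}

In Diophantine terms the theorem has the following consequences.

\begin{corollary}\label{cor_dioph}
Let $\Xi=F(b)$ be as in Theorem~\ref{th_main}.
\begin{enumerate}
\item Let $0<\rho<1$. The set of real $Q\ge1$ for which the system
\begin{equation}\label{eq_dir}
\|\Xi q+p\|\le\rho/Q,\qquad 0<\|q\|\le Q
\end{equation}
has a solution $p,q\in\Z^m$ has a logarithmic density. This density is the
same as for almost every matrix, and it lies strictly between $0$ and $1$. In
particular $\Xi$ is not badly approximable. It is not Dirichlet improvable
either, that is, for no $\rho<1$ is~\eqref{eq_dir} solvable for all large $Q$.
\item The points $\bigl(\|q\|(\Xi q+p),\,q/\|q\|\bigr)$, with $(p,q)$ primitive
and $q\ne0$, are dense in $\R^m\times\{e\in\R^m:\|e\|=1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
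Put $e^t=Q/\sqrt\rho$. The system~\eqref{eq_dir} is solvable exactly when
$x(t)$ has a non-zero vector of norm at most $\sqrt\rho$. The set of such
lattices has non-empty interior and a boundary of measure zero, and it misses
a neighbourhood of $\Z^{2m}$. Its measure is the required density for every
generic matrix. This proves the first claim.

For the second claim, given $(y,e)$ with $\|e\|=1$, choose a lattice in $X$ in
which $(y,e)$ is a primitive vector. This lattice is a limit of lattices
$x(t)$. So there are primitive $(p,q)$ and times $t$ with $e^t(\Xi q+p)\to y$
and $e^{-t}q\to e$. Then $e^{-t}\|q\|\to1$, and the claim follows.
\end{proof}

We finish by checking Condition~(Z) for explicit sequences. Write $E_{ij}$ for
the matrix units. Let $\mathfrak l\subset\mathfrak{sl}_m\oplus\mathfrak{sl}_m$
be the Lie algebra of the Zariski closure in~(Z). The condition says that this
inclusion is an equality. If $I$ occurs among the $A_k$, then the group in~(Z)
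contains all the pairs $(A_k,A_k^{-1})$.

\subsection{The case $m\ge3$}

Take any periodic sequence in $\GL_m(\Z)$ in which $I$ and all the matrices
$I+E_{ij}$, $i\ne j$, occur. Then $\mathfrak l$ contains $(E_{ij},-E_{ij})$.
For distinct $i,j,l$ it also contains
$$
[(E_{il},-E_{il}),(E_{lj},-E_{lj})]=(E_{ij},E_{ij}).
$$
So it contains all $(E_{ij},0)$ and $(0,E_{ij})$. These generate
$\mathfrak{sl}_m\oplus\mathfrak{sl}_m$, and~(Z) holds.

\subsection{The case $m=2$}

Take $r=4$ and
$$
A_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
$$
Then $F(b)$ is the matrix~\eqref{example}. The algebra $\mathfrak l$ contains
$(E_{12},-E_{12})$ and $(E_{21},-E_{21})$. Hence it contains the graph of the
conjugation of $\mathfrak{sl}_2$ by $S=\diag(1,-1)$. This graph is a maximal
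subalgebra of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. If it were equal to
$\mathfrak l$, it would be normalized by $(A_3,A_3^{-1})$, and then the
matrices
$$
SA_3S^{-1}=\begin{pmatrix}1&-1\\-1&0\end{pmatrix}\quad\text{and}\quad
A_3^{-1}=\begin{pmatrix}0&1\\1&-1\end{pmatrix}
$$
would be proportional. They are not, so~(Z) holds.

\medskip
In both cases the $A_k$ can be taken with entries $0$ and $1$. The $n$-th
digit of an entry of $F(b)$ in base $b$ is then $1$ if $n=2^k$ with $k$ in
certain residue classes modulo $r$, and $0$ otherwise. Such a digit sequence
is $2$-automatic. Theorems~\ref{th_bad} and~\ref{th_main} therefore give the
following.

\begin{corollary}
For all integers $m,b\ge2$ there is an explicit generic $m\times m$ matrix
$\Xi$ whose entries have $2$-automatic expansions in base $b$, with digits $0$
and $1$. It satisfies the conclusions of Corollary~\ref{cor_dioph}, and
$\|q\|\cdot\|\Xi q+p\|\ge c(\log2\|q\|)^{-\kappa}$ for some $c,\kappa>0$ and
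all $p,q\in\Z^m$, $q\ne0$.
\end{corollary}

Our two theorems treat the smallest and the largest groups $\Delta$. We have
not settled the cases in between.

\begin{problem}
Is it true that $F(b)$ is badly approximable only if $\Delta$ is finite?
\end{problem}

\end{document}
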